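\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{recollection}[proposition]{Recollection}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\Sp}{\mathcal{S}\mathrm{p}}
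\newcommand{\Mod}{\mathcal{M}\mathrm{od}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\cCAlg}{\mathrm{cCAlg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cross}{\mathrm{cr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\ft}{\mathrm{ft}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\title{Chain coalgebras and profinite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachmann and Burklund that, over a separably closed field $k$ of characteristic $p>0$, singular chains embed nilpotent $p$-complete spaces fully faithfully into $\E_\infty$-coalgebras.
The key step trades $K(V,m)$, for an arbitrary $\F_p$-vector space $V$, for $K(\F_p,m)$ with coefficients in a ring of locally constant functions.
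Mandell's theorem applies directly to the latter.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rational homotopy types can be modelled by algebras of cochains, following Sullivan \cite{Sul}, or by coalgebras of chains, following Quillen \cite{Qui}.
Only the first model requires a finite type hypothesis.
At a prime $p$ the cochain model is due to Mandell \cite{Man}.
It was recast in the language of $\infty$-categories by Lurie \cite{DAG}, and recently received a new proof from Burklund and Subramanian \cite{BS}.
The chain model, valid without any finiteness assumption, was established by Bachmann and Burklund \cite{BB}; Petersen, Roca i Lucio and Yalin \cite{PRY} have since deduced a point-set version from it.
In this paper we show that the passage from Mandell's theorem to the theorem of Bachmann and Burklund can be made by a short formal argument.

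\begin{definition}
We call a space \emph{$p$-complete} if it is local with respect to the $\F_p$-homology equivalences, and \emph{nilpotent} if each of its components is nilpotent in the usual sense.
The spaces with both properties span a full subcategory $\Spc_p^{\nil} \subseteq \Spc$.
\end{definition}

The diagonal makes every space $X$ into a cocommutative coalgebra.
Chains with coefficients in a field $k$ form a symmetric monoidal functor, so $k[X]$ is an object of the category $\cCAlg_k$ of $\E_\infty$-coalgebras over $k$.
We reprove the main result of \cite{BB} (Theorems 1.2 and 8.1 there).

\begin{theorem}[Bachmann--Burklund, see Theorem \ref{thm:main}] \label{thm:intro}
If $k$ is a separably closed field of characteristic $p>0$, then
\[ k[-] \colon \Spc_p^{\nil} \to \cCAlg_k \]
is fully faithful.
\end{theorem}

The theorem amounts to a computation of the space $G(X;k) \simeq \Map_{\cCAlg_k}(k,k[X])$ of grouplike elements of $k[X]$.
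As in \cite{BB}, the Bousfield--Kan resolution reduces this to the case $X = K(V,m)$ with $V$ an $\F_p$-vector space.
Mandell's theorem covers finite dimensional $V$, and the problem is to reach all $V$.

\begin{remark}
One cannot simply appeal to filtered colimits, since $G(-;k)$ does not preserve them.
Indeed, we will identify $G(-;k)$ with Bousfield--Kan completion, which fixes each $K(\Z/p^j,1)$ but sends their colimit $K(\Z/p^\infty,1)$ to $K(\Z_p,2)$.
\end{remark}

Bachmann and Burklund solve the problem by presenting $k[K(V,m)]$ as a pullback of cofree coalgebras.
For this they construct a Frobenius on cofree coalgebras, lift it to pro-objects, and prove that certain pro-objects are constant by showing that a category of polynomial functors is artinian \cite[\S\S3--5, \S7]{BB}.

We instead let the coefficients vary, and consider the space $G(X;A)$ of grouplike elements with coefficients in a commutative $k$-algebra $A$.
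Put $K = K(\F_p,m)$.
The argument has three steps.
\begin{enumerate}
\item Discarding homology above degree $n$ gives a tower of functors $G_n(X;A)$ with limit $G(X;A)$.
If $X$ is pointed and connected, then $X^{\wedge r}$ has no reduced homology below degree $r$, so $G_n$ involves only finitely many arities.
Hence $G_n$ preserves filtered colimits, as well as finite products, in each variable.
\item Write $V$ as the space of locally constant $\F_p$-valued functions on a profinite set, and let $A$ be the ring of locally constant $k$-valued functions on the same set.
Then $K(V,m)$ is built from $K$ by the same finite products and filtered colimit that build $A$ from $k$.
So $G_n(K(V,m);k) \simeq G_n(K;A)$, and in the limit
\[ G(K(V,m);k) \simeq G(K;A). \]
\item Since $K$ has finite type, the right hand side is $\Map_{\CAlg_k}(k^K,A)$.
By Mandell's theorem this is $K(V,m)$.
\end{enumerate}
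Thus we never compute the tower, nor prove that it is pro-constant.
We only observe that the same tower occurs twice.
Cofree coalgebras, the coalgebra Frobenius, pro-objects and the artinian property of polynomial functors do not enter.
Disconnected spaces are handled together with connected ones, so the theory of idempotents in \cite[\S6]{BB} is not needed either.

Beyond general category theory we use two results, both of which are also used in \cite{BB}: Mandell's theorem for the spaces $K(\F_p,m)$, and the convergence of the Bousfield--Kan resolution of a nilpotent space.
No result of \cite{BB} is used.
That paper also describes the essential image of simply connected spaces \cite[Theorem 1.3]{BB}; this separate theorem is not treated here.

\subsection*{Outline}
The functors $G$ and $G_n$ are defined in \S\ref{sec:points}.
In \S\ref{sec:bar} we use a bar resolution to commute them with certain limits and colimits.
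Eilenberg--MacLane spaces are treated in \S\ref{sec:profinite}, and Theorem \ref{thm:intro} is deduced in \S\ref{sec:main}.

\subsection*{Acknowledgements}
The reduction to Eilenberg--MacLane spaces in \S\ref{sec:main} is adapted from \cite[\S8]{BB}.
The idea of embedding coalgebras in a category where the usual formula for (co)free objects holds is also found there, with pro-objects in place of our functor categories.
Studying a homotopy type through the functor $A \mapsto \Map(k^X,A)$ is the point of view of To\"en \cite{Toe} and Lurie \cite{DAG}.
It is a familiar principle that only finitely many arities matter in a truncated setting (see Barkan \cite{Bar} for a general theory); we prove the easy case that we need.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item All categories are $\infty$-categories. We write $\Spc$, $\Spc_*$ and $\Sp$ for spaces, pointed spaces and spectra, $\Map$ for mapping spaces and $\map$ for mapping spectra. The monoidal structure on $\Spc$ is the cartesian one.
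\item We fix a separably closed field $k$ of characteristic $p>0$. Its derived category is $\Mod_k$.
\item We put $\cCAlg(\cC) \coloneqq \CAlg(\cC^\op)^\op$, $\cCAlg_k \coloneqq \cCAlg(\Mod_k)$ and $\CAlg_k \coloneqq \CAlg(\Mod_k)$. The ordinary commutative $k$-algebras form the subcategory $\CAlg_k^\heartsuit$. We identify $\cCAlg(\Spc)$ with $\Spc$ \cite[Corollary 2.4.3.10]{HA}.
\item For a ring $A$ we put $A[X] \coloneqq A \otimes \Sigma^\infty_+ X$ and, if $X$ is pointed, $A\{X\} \coloneqq A \otimes \Sigma^\infty X$. The cochain algebra of $X$ is $k^X$.
\item $\Spc^{\ft}$ is the category of spaces whose $\F_p$-homology is finite dimensional in each degree.
\item In the functor categories $\Fun(\cC,\Spc)$ and $\Fun(\cC,\Sp)$, the target is taken in a universe in which $\cC$ is small.
\end{enumerate}

\section{Points of coalgebras} \label{sec:points}

In this section we define grouplike elements with coefficients in a lax symmetric monoidal functor.
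This lets us change the coefficient ring, and truncate, while staying inside a single category.

\begin{recollection} \label{rec:day}
Let $\cC$ be a symmetric monoidal category.
We use the following standard properties of Day convolution; see \cite{Gla}, \cite[\S2.2.6, \S4.8.1]{HA} and \cite[\S3]{Nik}.
\begin{enumerate}
\item The categories $\Fun(\cC,\Spc)$ and $\Fun(\cC,\Sp)$ are presentably symmetric monoidal, and their commutative algebras are the lax symmetric monoidal functors. Postcomposition with $\Sigma^\infty_+$ is symmetric monoidal. On algebras, its right adjoint is postcomposition with $\Omega^\infty$.
\item The Yoneda embedding $\cC^\op \to \Fun(\cC,\Spc)$, $E \mapsto h^E \coloneqq \Map_\cC(E,-)$, is symmetric monoidal. In particular it sends coalgebras in $\cC$ to commutative algebras.
\item If $F \colon \cC \to \cC'$ is symmetric monoidal, then so is left Kan extension $F_!$, and $F_! h^E \simeq h^{F(E)}$ as symmetric monoidal functors of $E$. On algebras, the right adjoint of $F_!$ is precomposition with $F$.
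\end{enumerate}
\end{recollection}

\begin{definition}
Let $E \in \cCAlg(\cC)$ and let $\Phi \colon \cC \to \Spc$ be lax symmetric monoidal.
The space of \emph{$\Phi$-points} of $E$ is
\[ \Pt(E;\Phi) \coloneqq \Map_{\CAlg(\Fun(\cC,\Spc))}(h^E,\Phi). \]
\end{definition}

For example, if $\Phi$ takes values in sets, then a $\Phi$-point is an element $x \in \Phi(E)$ such that $\Delta(x) = x \otimes x$ in $\Phi(E \otimes E)$ and $\epsilon(x) = 1$ in $\Phi(\one)$.

\begin{lemma} \label{lem:points}
The functor $\Pt(E;\Phi)$ preserves limits in $\Phi$ and finite products in $E$.
There are natural equivalences
\[ \Pt(E;h^D) \simeq \Map_{\cCAlg(\cC)}(D,E) \qquad\text{and}\qquad \Pt(E;\Phi' \circ F) \simeq \Pt(F(E);\Phi') \]
for $D \in \cCAlg(\cC)$, for $F \colon \cC \to \cC'$ symmetric monoidal, and for $\Phi' \colon \cC' \to \Spc$ lax symmetric monoidal.
\end{lemma}

\begin{proof}
The claim about limits is clear.
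Finite products of coalgebras and finite coproducts of commutative algebras are both given by tensor products \cite[Proposition 3.2.4.7]{HA}, so $E \mapsto h^E$ takes the former to the latter.
The two equivalences are parts (2) and (3) of Recollection \ref{rec:day}, the Yoneda embedding being fully faithful.
\end{proof}

\begin{construction} \label{cons:G}
Let $\cA \coloneqq \Fun(\Spc,\Sp)$.
Its unit is $\one = \Sigma^\infty_+ h^* = \Sigma^\infty_+(-)$.
The symmetric monoidal functor $- \otimes \one \colon \Sp \to \cA$ is left adjoint to evaluation at the point, and it sends $A \in \CAlg_k^\heartsuit$ to the algebra $A[-] \in \CAlg(\cA)$.
The pointwise connective objects of $\cA$ include $\one$ and are closed under tensor products.
Hence the Postnikov tower $\{\tau_{\le n} A[-]\}_{n \ge 0}$ is a tower in $\CAlg(\cA)$, functorially in $A$ \cite[Example 2.2.1.10]{HA}.
For a space $X$ we put
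\[ G(X;A) \coloneqq \Pt(X;\Omega^\infty A[-]) \qquad\text{and}\qquad G_n(X;A) \coloneqq \Pt(X;\Omega^\infty \tau_{\le n} A[-]). \]
\end{construction}

\begin{lemma} \label{lem:G}
\leavevmode
\begin{enumerate}
\item The functors $G$ and $G_n$ preserve finite products in each variable, and $G \simeq \lim_n G_n$.
\item $G(X;k) \simeq \Map_{\cCAlg_k}(k,k[X])$, naturally in $X \in \Spc$.
\item $G(X;A) \simeq \Map_{\CAlg_k}(k^X,A)$, naturally in $X \in \Spc^{\ft}$ and $A \in \CAlg_k^\heartsuit$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything follows from Lemma \ref{lem:points}.
For (1), note that $A[-]$ and $\tau_{\le n}A[-]$ preserve finite products in $A$, and that $A[-] \simeq \lim_n \tau_{\le n} A[-]$.
For (2), note that $\Omega^\infty k[-]$ is the composite of the symmetric monoidal functor $k[-] \colon \Spc \to \Mod_k$ with $h^k$.

For (3), the inclusion $\Spc^{\ft} \subseteq \Spc$ is symmetric monoidal, so we may compute $G(X;A)$ from the restriction of $\Omega^\infty A[-]$ to $\Spc^{\ft}$.
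The functor $F = k^{(-)} \colon \Spc^{\ft} \to \Mod_k^\op$ is symmetric monoidal by the K\"unneth theorem, and $A$ is a coalgebra in $\Mod_k^\op$, so
\[ \Pt(X;h^A \circ F) \simeq \Map_{\cCAlg(\Mod_k^\op)}(A,k^X) = \Map_{\CAlg_k}(k^X,A). \]
Now $h^A \circ F = \Omega^\infty \Psi$ for the lax symmetric monoidal functor $\Psi(Y) = \map_k(k^Y,A)$, and it remains to identify $\Psi$ with $A[-]$.
The adjunction of Construction \ref{cons:G}, with $\Spc^{\ft}$ in place of $\Spc$, has counit $A[-] = \Psi(*) \otimes \one \to \Psi$.
This is a map of commutative algebras, natural in $A$.
On homotopy groups it is the evaluation map $A \otimes_k H_i(Y;k) \to \mathrm{Hom}_k(H^i(Y;k),A)$, which is bijective for $Y \in \Spc^{\ft}$.
\end{proof}

\begin{construction} \label{cons:eta}
The identity of $\Spc$ is corepresented by the point, and $G(*;k) \simeq *$.
By the Yoneda lemma there is a unique natural transformation
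\[ \eta_X \colon X \to G(X;k), \]
and it remains unique after restriction to $\Spc^{\ft}$.
Therefore Lemma \ref{lem:G}(2) identifies $\eta_X$ with the map $\Map(*,X) \to \Map_{\cCAlg_k}(k,k[X])$ induced by $k[-]$.
Likewise, for $X \in \Spc^{\ft}$, Lemma \ref{lem:G}(3) identifies it with the evaluation map $X \to \Map_{\CAlg_k}(k^X,k)$.
\end{construction}

\section{The bar resolution} \label{sec:bar}

We now express $G(X;A)$ and $G_n(X;A)$, for pointed $X$, in terms of the homology of the smash powers of $X$.

\begin{definition}
Let $\Psi \in \cA$, $X \in \Spc_*$ and $r \ge 1$.
The \emph{cross-effect} $\cross_r\Psi(X)$ is the total cofiber of the cube $J \mapsto \Psi(X^J)$, where $J \subseteq \{1,\dots,r\}$ and the maps insert the base point.
It carries an action of $\Sigma_r$.
\end{definition}

\begin{example} \label{ex:cross}
There are equivalences of spectra, natural in $X$ and $A$,
\[ \cross_r(A[-])(X) \simeq A\{X^{\wedge r}\} \qquad\text{and}\qquad \cross_r(\tau_{\le n}A[-])(X) \simeq \tau_{\le n} A\{X^{\wedge r}\}. \]
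The first holds because $A[-]$ preserves colimits.
For the second, the splitting $\Sigma^\infty_+X \simeq \mathbb{S} \oplus \Sigma^\infty X$ identifies the cube $J \mapsto A[X^J]$ with the cube of summand inclusions $J \mapsto \bigoplus_{J' \subseteq J} A\{X^{\wedge J'}\}$.
The total cofiber of such a cube is preserved by any additive functor, in particular by $\tau_{\le n}$.
\end{example}

\begin{proposition} \label{prop:bar}
There are finite families $\cH(s,r)$ of subgroups of $\Sigma_r$, for $s \ge 0$ and $r \ge 1$, with the following property.
Naturally in $X \in \Spc_*$ and $\Psi \in \CAlg(\cA)$, the space $\Pt(X;\Omega^\infty\Psi)$ is the totalization of a cosimplicial space $Z^\bullet$ with
\[ Z^s \simeq \prod_{r \ge 1} \ \prod_{H \in \cH(s,r)} \bigl(\Omega^\infty \cross_r\Psi(X)\bigr)^{hH}. \]
\end{proposition}

\begin{proof}
Put $B_X \coloneqq \Sigma^\infty_+ h^X \in \CAlg(\cA)$, so that $\Pt(X;\Omega^\infty\Psi) \simeq \Map_{\CAlg(\cA)}(B_X,\Psi)$.
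The base point gives an augmentation $B_X \to B_* = \one$; let $I_X$ be its fiber.
Then $I_X^{\otimes r}$ is the total fiber of the cube $J \mapsto B_X^{\otimes J} \simeq B_{X^J}$, and the Yoneda lemma gives
\begin{equation} \label{eq:cross}
\map_\cA(I_X^{\otimes r},\Psi) \simeq \cross_r\Psi(X).
\end{equation}

The augmentation ideal functor $\CAlg(\cA)_{/\one} \to \cA$ is conservative, preserves sifted colimits, and has the free algebra functor $\Sym$ as left adjoint.
By the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA} it is monadic, with monad
\[ T(M) = \bigoplus_{r \ge 1} (M^{\otimes r})_{h\Sigma_r}. \]
So $B_X$ is naturally the geometric realization of its bar resolution $[s] \mapsto \Sym(T^s I_X)$, in augmented algebras and hence also in $\CAlg(\cA)$.
Mapping this resolution into $\Psi$ gives a cosimplicial space $Z^\bullet$ with the required totalization and with $Z^s \simeq \Map_\cA(T^s I_X,\Psi)$.

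Since the tensor product of $\cA$ distributes over colimits, the iterates of $T$ have the usual expansion
\[ T^s(M) \simeq \bigoplus_{r \ge 1} \Bigl( \bigoplus_{\Lambda(s,r)} M^{\otimes r} \Bigr)_{h\Sigma_r} \simeq \bigoplus_{r \ge 1}\ \bigoplus_{H \in \cH(s,r)} (M^{\otimes r})_{hH}. \]
Here $\Lambda(s,r)$ is the finite $\Sigma_r$-set of chains $\lambda_0 \le \dots \le \lambda_s$ of partitions of $\{1,\dots,r\}$ leading from the finest partition to the coarsest, and $\cH(s,r)$ lists the stabilizer of one element in each orbit.
Together with \eqref{eq:cross} this gives the formula for $Z^s$.
\end{proof}

\begin{corollary} \label{cor:limits}
Let $X \to X_\alpha$ be a cone over a diagram of pointed spaces.
If $k\{X\}^{\otimes r} \to \lim_\alpha k\{X_\alpha\}^{\otimes r}$ is an equivalence for every $r \ge 1$, then so is $G(X;k) \to \lim_\alpha G(X_\alpha;k)$.
\end{corollary}

\begin{proof}
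Apply Proposition \ref{prop:bar} to $\Psi = k[-]$, whose cross-effects are $k\{X^{\wedge r}\} \simeq k\{X\}^{\otimes r}$.
Limits commute with $\Omega^\infty$, homotopy fixed points, products and totalizations.
\end{proof}

\begin{corollary} \label{cor:colimits}
As a functor of a pointed connected space $X$ and of $A \in \CAlg_k^\heartsuit$, the space $G_n(X;A)$ preserves filtered colimits in each variable.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:bar} to $\Psi = \tau_{\le n}A[-]$.
As $X$ is connected, $\tau_{\le n}A\{X^{\wedge r}\} = 0$ for $r > n$.
By Example \ref{ex:cross}, $G_n(X;A)$ is thus the totalization of the \emph{finite} products
\[ Z^s \simeq \prod_{r=1}^{n} \ \prod_{H \in \cH(s,r)} \bigl(\Omega^\infty \tau_{\le n}A\{X^{\wedge r}\}\bigr)^{hH}. \]
The spaces $\Omega^\infty \tau_{\le n}A\{X^{\wedge r}\}$ are $n$-truncated and preserve filtered colimits in $X$ and in $A$.
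For diagrams of $n$-truncated spaces, $(-)^{hH}$ agrees with the limit over a finite $(n+1)$-skeleton of $BH$, and $\Tot$ agrees with $\Tot_{n+1}$.
These are finite limits, so they commute with filtered colimits.
\end{proof}

\section{Profinite powers} \label{sec:profinite}

In this section we prove that $\eta$ is an equivalence for $K(V,m)$, where $V$ is any $\F_p$-vector space.
Fix $m \ge 1$ and put $K \coloneqq K(\F_p,m)$.
We rely on the following result.

\begin{theorem}[Mandell] \label{thm:mandell}
\leavevmode
\begin{enumerate}
\item The algebra $k^K$ is a compact object of $\CAlg_k$.
\item The evaluation map $K \to \Map_{\CAlg_k}(k^K,k)$ is an equivalence.
\end{enumerate}
\end{theorem}

See \cite[Main Theorem, Theorem 6.2 and Appendix A]{Man}, or \cite[\S2]{DAG} for an $\infty$-categorical account.
Both parts come from Mandell's presentation of $k^K$ as the pushout of
\[ k \longleftarrow \Sym_k(\Sigma^{-m}k) \xrightarrow{\ 1-Q^0\ } \Sym_k(\Sigma^{-m}k), \]
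where $Q^0$ is the power operation of degree zero.
This is a finite colimit of compact algebras, and mapping it into $k$ yields the fiber of the self-map of $K(k,m)$ induced by $x \mapsto x-x^p$.
Part (2) is the only place where we use that $k$ is separably closed.

\begin{construction} \label{cons:power}
Let $P = \lim_i P_i$ be a profinite set, presented as a cofiltered limit of finite sets.
Let $\cC$ be a category with finite products and filtered colimits.
The \emph{$P$-th power} of $Y \in \cC$ is
\[ Y\langle P\rangle \coloneqq \colim_i \prod_{P_i} Y. \]
If $F \colon \cC \to \Spc$ preserves finite products, then the maps $\prod_{P_i} F(Y) \simeq F(\prod_{P_i} Y) \to F(Y\langle P\rangle)$ assemble into a map
\[ \gamma_F \colon F(Y)\langle P\rangle \to F(Y\langle P\rangle). \]
It is natural in $F$, and it is an equivalence if $F$ also preserves filtered colimits.
\end{construction}

\begin{example} \label{ex:power}
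The vector space $\F_p\langle P\rangle$ consists of the locally constant functions $P \to \F_p$, and $K\langle P\rangle \simeq K(\F_p\langle P\rangle,m)$.
Every $\F_p$-vector space $V$ is isomorphic to some $\F_p\langle P\rangle$.
Indeed, let $S$ be a basis of $V$.
If $S$ is finite, take $P=S$.
Otherwise let $P$ be the one-point compactification of $S$; then $\F_p\langle P\rangle \cong \F_p \oplus \bigoplus_S \F_p$ has dimension $|S|$.
\end{example}

\begin{lemma} \label{lem:exchange}
Let $F = \lim_n F_n$ be the limit of a tower of functors $\cC \to \Spc$, each of which preserves finite products and filtered colimits, and let $Y \in \cC$.
Then $\gamma_F \colon F(Y)\langle P\rangle \to F(Y\langle P\rangle)$ is an equivalence if and only if the canonical map
\[ \theta \colon \bigl(\lim_n F_n(Y)\bigr)\langle P\rangle \to \lim_n \bigl(F_n(Y)\langle P\rangle\bigr) \]
is an equivalence.
In particular, this condition depends only on $P$ and on the tower of spaces $\{F_n(Y)\}_n$.
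\end{lemma}

\begin{proof}
By naturality, $\gamma_F \simeq (\lim_n \gamma_{F_n}) \circ \theta$, and each $\gamma_{F_n}$ is an equivalence.
\end{proof}

\begin{proposition} \label{prop:key}
For every $\F_p$-vector space $V$ and every $m \ge 1$, the map $\eta_{K(V,m)}$ is an equivalence.
\end{proposition}

\begin{proof}
By Example \ref{ex:power} we may write $K(V,m) \simeq K\langle P\rangle$.
Consider the two maps
\[ G(K\langle P\rangle;k) \xleftarrow{\ \gamma_{G(-;k)}\ } G(K;k)\langle P\rangle \xrightarrow{\ \gamma_{G(K;-)}\ } G(K;k\langle P\rangle). \]
By Lemma \ref{lem:G}(1) and Corollary \ref{cor:colimits}, Lemma \ref{lem:exchange} applies to both.
On the left we take the functors $G_n(-;k)$ on pointed connected spaces and $Y=K$.
On the right we take the functors $G_n(K;-)$ on $\CAlg_k^\heartsuit$ and $Y=k$.
In both cases the tower of spaces is $\{G_n(K;k)\}_n$.
So the left map is an equivalence if and only if the right one is.

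Since $K$ has finite type, Lemma \ref{lem:G}(3) gives $G(K;-) \simeq \Map_{\CAlg_k}(k^K,-)$.
This functor preserves filtered colimits by Theorem \ref{thm:mandell}(1), as $\CAlg_k^\heartsuit \subseteq \CAlg_k$ is closed under them.
Hence the right map is an equivalence, and therefore so is the left.

Finally, naturality of $\gamma$ with respect to $\eta \colon \mathrm{id} \to G(-;k)$ factors $\eta_{K\langle P\rangle}$ as
\[ K\langle P\rangle \xrightarrow{\ \eta_K\langle P\rangle\ } G(K;k)\langle P\rangle \xrightarrow{\ \gamma_{G(-;k)}\ } G(K\langle P\rangle;k), \]
and $\eta_K$ is an equivalence by Theorem \ref{thm:mandell}(2) and Construction \ref{cons:eta}.
\end{proof}

\section{Main result} \label{sec:main}

It remains to resolve a general space by Eilenberg--MacLane spaces.

\begin{recollection} \label{rec:BK}
Let $X$ be a pointed space, not necessarily connected.
The adjunction $\F_p\{-\} \colon \Spc_* \rightleftarrows \Mod_{\F_p} \colon \Omega^\infty$ gives a coaugmented cosimplicial pointed space $X \to X^\bullet$ with $X^s = (\Omega^\infty\F_p\{-\})^{s+1}(X)$.
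As for any adjunction, it becomes split after applying the left adjoint $\F_p\{-\}$.
Its totalization is the Bousfield--Kan completion $(\F_p)_\infty X$ \cite[I.2, I.4]{BK}.

Completion preserves disjoint unions \cite[I.7.1]{BK}, and $X \to (\F_p)_\infty X$ is an $\F_p$-homology equivalence if $X$ is connected and nilpotent \cite[VI.5.3]{BK}.
It is thus an $\F_p$-homology equivalence for every nilpotent $X$.
Its target is $p$-complete, being a limit of underlying spaces of $\F_p$-modules.
So $X \to (\F_p)_\infty X$ is an equivalence when $X \in \Spc_p^{\nil}$.
\end{recollection}

\begin{theorem} \label{thm:main}
Let $k$ be a separably closed field of characteristic $p>0$.
For every space $X$ there is an equivalence
\[ \Map_{\cCAlg_k}(k,k[X]) \simeq (\F_p)_\infty X \]
of spaces under $X$.
If $X \in \Spc_p^{\nil}$, then $\Map(Y,X) \to \Map_{\cCAlg_k}(k[Y],k[X])$ is an equivalence for every space $Y$.
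In particular, $k[-] \colon \Spc_p^{\nil} \to \cCAlg_k$ is fully faithful.
\end{theorem}

\begin{proof}
We identify $\Map_{\cCAlg_k}(k,k[X])$ with $G(X;k)$ by Lemma \ref{lem:G}(2).
Let $\cD$ be the class of spaces $X$ for which $\eta_X$ is an equivalence.
By Lemma \ref{lem:G}(1) it is closed under finite products.

\smallskip
\textbf{Step (1):} $K(V,m) \in \cD$ for every $\F_p$-vector space $V$ and every $m \ge 0$.

For $m \ge 1$ this is Proposition \ref{prop:key}.
For $m=0$ we show that every set $S$ lies in $\cD$.
Vector spaces form a full symmetric monoidal subcategory of $\Mod_k$, so $G(S;k)$ is the set of grouplike elements of the ordinary coalgebra $k[S]$.
An element $\sum a_s s$ is grouplike exactly when the $a_s$ are orthogonal idempotents of $k$ with sum $1$, that is, exactly when it belongs to $S$.

\smallskip
\textbf{Step (2):} $X = \Omega^\infty M$ lies in $\cD$ for every connective $\F_p$-module $M$.

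The truncations $\tau_{\le j}X \simeq \prod_{m=0}^j K(\pi_mM,m)$ lie in $\cD$ by step (1), and their limit is $X$.
For each $r$, the map $k\{X\}^{\otimes r} \to k\{\tau_{\le j}X\}^{\otimes r}$ is an isomorphism on homotopy groups in degrees $\le j$, so it becomes an equivalence in the limit over $j$.
By Corollary \ref{cor:limits}, $\eta_X$ is the limit of the equivalences $\eta_{\tau_{\le j}X}$.

\smallskip
\textbf{Step (3):} Arbitrary spaces.

The empty space is its own completion and lies in $\cD$ by step (1).
If $X$ is not empty, choose a base point and form $X \to X^\bullet$ as in Recollection \ref{rec:BK}.
The diagram $k\{X\}^{\otimes r} \to k\{X^\bullet\}^{\otimes r}$ is obtained by applying a functor to the split diagram $\F_p\{X\} \to \F_p\{X^\bullet\}$.
It is therefore split, and in particular a limit diagram.
Corollary \ref{cor:limits} and step (2) now give equivalences
\[ G(X;k) \xrightarrow{\ \simeq\ } \Tot G(X^\bullet;k) \xleftarrow{\ \simeq\ } \Tot X^\bullet = (\F_p)_\infty X. \]
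They are maps under $X$ by naturality of $\eta$.
This proves the first claim.

\smallskip
\textbf{Step (4):} Full faithfulness.

Let $X \in \Spc_p^{\nil}$.
Step (3) and Recollection \ref{rec:BK} show that $X \in \cD$.
By Construction \ref{cons:eta}, this says that
\[ \Map(Y,X) \to \Map_{\cCAlg_k}(k[Y],k[X]) \]
is an equivalence for $Y=*$.
Colimits of coalgebras are computed on underlying modules (apply \cite[\S3.2.2]{HA} to $\Mod_k^\op$), so both sides send colimits in $Y$ to limits.
Every space is a colimit of points, so the map is an equivalence for all $Y$.
\end{proof}

\end{document}
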